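\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{center}
{\Large\bf Optimal Besov estimates for the density of SPDEs\\[2pt] with irregular fundamental solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
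\end{center}
\medskip

\noindent{\bf Abstract.}
We consider the stochastic wave equation in any spatial dimension $d\ge1$, with Lipschitz coefficients and a noise whose spatial covariance is a Riesz kernel of parameter $\beta$. If the diffusion coefficient is bounded away from zero, the density of $u(t,x)$ belongs to $B^s_{1,\infty}$ for every $s<(4-\beta)/(2-\beta)$; in particular it is continuously differentiable. The corresponding estimate fails for every larger $s$. The best previous range was $s<(2-\beta)/(3-\beta)$. Without ellipticity, the law of $u(t,x)$ is either a point mass or absolutely continuous. For the general class of equations of \cite{CD}, we give a condition under which the density belongs to $B^1_{1,\infty}$, which is optimal in that class.

\section{Introduction}
Malliavin calculus yields smooth densities by repeated integration by parts, and each step uses up a derivative of the coefficients. For rough coefficients, Fournier and Printems \cite{FP} proposed to freeze the coefficients on a short final time interval and to compare the solution with the resulting conditionally Gaussian variable. Debussche and Romito \cite{DR} turned this idea into a criterion in Besov spaces, developed further in \cite{DF,Ro}. A related interpolation method is given in \cite{BC}.

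We work with the equations of \cite{CD}, whose mild form is
\begin{align}\label{spde}
u(t,x)={}&\int_0^t\int_\Rd\Lambda(t-s,x-y)\sigma(u(s,y))M(ds,dy)\notag\\
&+\int_0^t\int_\Rd\Lambda(t-s,x-y)b(u(s,y))\,dy\,ds .
\end{align}
The fundamental solution $\Lambda$ may be a distribution, and $\sigma,b$ are Lipschitz. The martingale measure $M$ comes from a Gaussian noise that is white in time, with a nonnegative spatial covariance and spectral measure $\mu\ne0$. The leading example is the wave equation. For $d\le3$ and smooth coefficients its density has been studied by Malliavin calculus \cite{CN,MS,QS}. For $d\ge4$ the kernel is not a measure, and for general $\sigma$ the theory of \cite{CD} provides second moments only. Constant $\sigma$ was treated in \cite{SS1}.

For $\sigma$ bounded away from zero, Sanz-Sol\'e and S\"u\ss\ \cite[Theorem 2.1]{SS2} obtain a density in $B^s_{1,\infty}$ for $s<1-\bar\gamma^{-1}$, where $\bar\gamma$ is computed from the small-time behaviour of $\Lambda$ and $u$. In \cite{SS3} they reach $s<\bar\gamma-1$ for the density multiplied by a power of $|\sigma|$, when $\Lambda\ge0$ or $\sigma$ is bounded, and they ask whether this order is optimal. For the wave equation with a Riesz kernel the two bounds are $(2-\beta)/(5-2\beta)$ and $(2-\beta)/(3-\beta)$. For the heat equation they are $1/2$ and $1$. Without ellipticity, \cite{SS3} gives a density on the set $\{\sigma\ne0\}$; see also \cite{BNQZ} for linear $\sigma$. We know of no later improvement.

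The purpose of this article is to find the right exponents. For the general equation we obtain $s=1$, endpoint included, under a small-ball condition (Theorem \ref{thm:general}). Our main result, Theorem \ref{thm:wave}, is that for the wave equation with a Riesz kernel the critical exponent is
\[
s_*=\frac{4-\beta}{2-\beta}>2
\]
in every dimension. Thus the density is more regular than the coefficients. Optimality here means that no bound in terms of the Lipschitz data holds for $s>s_*$. We do not decide the endpoint $s=s_*$, nor do we exhibit a single $\sigma$ whose density lies outside $B^s_{1,\infty}$. Theorem \ref{thm:dichotomy} removes ellipticity from the absolute continuity statement.

The proof shifts the noise along directions supported in a thin layer around the backward light cone. The directions can be chosen so that their product with $\Lambda$ is a nonnegative measure, even when $d\ge4$. Shifts located in different angular sectors interact only near the vertex of the cone. Away from the vertex they contribute conditionally independent summands, whose regularities add up. Near the vertex we freeze the coefficients as in \cite{FP}. Two tools are borrowed from the deterministic theory: the decomposition into caps of \cite{SSS}, and exponential weights in the manner of complex geometrical optics \cite{SU}. For $d=1$, the role of the characteristics in nondegeneracy goes back to \cite{CN}. Regularized kernels are used for this equation in \cite{SS1,Eb}.

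Section \ref{sec:general} treats the general equation and Section \ref{sec:wave} the wave equation. Section \ref{sec:optimal} proves optimality, and Section \ref{sec:examples} contains further examples.

We write $\caF f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The filtration of the noise is $(\scrF_t)$. The letters $c,C$ denote positive constants that may vary, and $A\asymp B$ means $cB\le A\le CB$.

\section{Statement and proof of the general result}\label{sec:general}
Let $\caH$ be the Hilbert space with inner product $\int\caF f\,\overline{\caF f'}\,d\mu$. We identify the noise with an isonormal process $W$ on $\caH_T=L^2([0,T];\caH)$. For a rapidly decreasing distribution $K$, set
\[
N_1(K)^2=\sup_{\eta\in\Rd}\int|\caF K(\xi+\eta)|^2\mu(d\xi),\qquad N_2(K)=\sup_{\eta\in\Rd}|\caF K(\eta)|.
\]
Write $\Lambda_r=\Lambda(r,-\cdot)$ and
\[
g(\eps)=\int_0^\eps\|\Lambda_r\|_\caH^2dr,\qquad g_i(\eps)=\int_0^\eps N_i(\Lambda_r)^2dr,\qquad G(\eps)=g_1(\eps)+\eps g_2(\eps).
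\]
The standing assumptions are the following.
\smallskip

\noindent{\bf (A1)} $\Lambda$ takes values in the rapidly decreasing distributions, $\caF\Lambda$ is measurable, and $G(T)<\infty$. One of the two regularity conditions (A2), (A3) of \cite{SS2} holds; these serve only to apply \cite{CD}.

\noindent{\bf (A2)} $\sigma$ and $b$ are Lipschitz continuous with constant $L$.
\smallskip

A predictable field $Z$ is called \emph{homogeneous} if it is bounded in $L^2(\Omega)$ and $Z(s,y)$ is obtained from $Z(s,0)$ by shifting the noise by $y$. We recall from \cite[Sections 3 and 4]{CD} that \eqref{spde} has a unique homogeneous solution, and that the integrals are built as follows. The product $KZ(s)\in\caH$ and the pairing $\langle K,Z(s)\rangle$ are $L^2$-limits obtained by mollifying $K$. If $\nu_Z$ is the spectral measure of $Z(s,\cdot)$, then
\begin{equation}\label{iso}
\begin{aligned}
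\E\|KZ(s)\|_\caH^2&=\iint|\caF K(\xi-\eta)|^2\mu(d\xi)\nu_Z(d\eta)\le N_1(K)^2\|Z(s,0)\|_2^2,\\
\E|\langle K,Z(s)\rangle|^2&=\int|\caF K(-\eta)|^2\nu_Z(d\eta)\le N_2(K)^2\|Z(s,0)\|_2^2 .
\end{aligned}
\end{equation}
The stochastic integral is the It\^o integral of the $\caH$-valued process so defined.

Fix $t\in(0,T]$. By homogeneity we may take $x=0$. Put $X=u(t,0)$, and let $X_s$ be the right-hand side of \eqref{spde} at $(t,0)$ with both time integrals stopped at $s$. This is a continuous semimartingale, with quadratic variation density
\[
q_s=\|\Lambda_{t-s}\sigma(u(s))\|_\caH^2 .
\]
The nondegeneracy assumption is a small-ball estimate for $Q(\eps)=\int_{t-\eps}^tq_s\,ds$.
\smallskip

\noindent{\bf (A3)} There are $c,C,\kappa>0$ such that, for all small $\eps>0$, we have $G(\eps)>0$ and $\P\{Q(\eps)<cG(\eps)\}\le CG(\eps)^\kappa$.

\begin{theorem}\label{thm:general}
Assume {\bf (A1)}--{\bf (A3)}. Then $u(t,x)$ has a density, which belongs to $B^s_{1,\infty}$ for every $s\in(0,1]$ with $s<2\kappa$. In particular, it belongs to $B^1_{1,\infty}$ if $\kappa>1/2$.
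\end{theorem}

No power-type behaviour of $g,g_1,g_2$ is required. Section \ref{sec:examples} verifies {\bf (A3)} in examples and compares it with the hypotheses of \cite{SS2}.

We describe Besov spaces in frequency. For a finite measure $\nu$ on $\R$ and $k\ge1$, let $[\nu]_k$ be the infimum of the total variations of the complex measures whose Fourier transform equals $\caF\nu$ on $\{k/2\le|\xi|\le2k\}$. This is a seminorm. It is at most $1$ on probability measures, and
\begin{equation}\label{alg}
|\caF\nu(\pm k)|\le[\nu]_k,\qquad[\nu*\nu']_k\le[\nu]_k[\nu']_k .
\end{equation}
By the Littlewood--Paley characterization \cite{Tr}, a probability measure $\nu$ has a density in $B^s_{1,\infty}$, $s>0$, if and only if $1+\sup_{k\ge1}k^s[\nu]_k$ is finite. This quantity is then comparable to the norm of the density.

\begin{lemma}\label{lem:lp}
Let $k\ge1$ and $N\ge1$.

{\rm(a)} $[\law U-\law U']_k\le C\sup_\phi|\E\phi(U)-\E\phi(U')|\le Ck\E|U-U'|$, where $\phi$ ranges over the bounded smooth functions with $|\phi'|\le k$ and $|\phi''|\le k^2$.

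{\rm(b)} If $v\ge v'>0$, then $[\caN(m,v^2)]_k\le C_N(kv)^{-N}$ and
\[
[\caN(m,v^2)-\caN(m',v'^2)]_k\le C_Nk(kv')^{-N}\big(|m-m'|+|v-v'|\big).
\]
\end{lemma}
\begin{proof}
Take $\psi$ with $\caF\psi\in\caC_0^\infty(\R\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|\le2\}$. Then $[\nu]_k\le\|k\psi(k\cdot)*\nu\|_{L^1}$, and duality gives (a). The first bound in (b) follows by writing $\psi$ as an $N$-th derivative and integrating by parts. For the second, factor out $\caN(0,v'^2/2)$ and use \eqref{alg} and (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $\kappa\le1$. For large $j$ choose $\eps_j$ with $G(\eps_j)=4^{-j}$. On $[t-\eps_j,t]\times\Rd$, let $U_j$ be the right-hand side of \eqref{spde} with the time integrals stopped at $t-\eps_j$. This field is homogeneous and $\scrF_{t-\eps_j}$-measurable, and $\|u-U_j\|_2\le C2^{-j}$ by \eqref{iso}. Define $X^j$ as $X$, with $u$ replaced by $U_j$ in the integrands after time $t-\eps_j$. A second application of \eqref{iso} gives
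\begin{equation}\label{second}
\|X-X^j\|_2^2+\E\int_{t-\eps_j}^t\big\|\Lambda_{t-r}\big(\sigma(u(r))-\sigma(U_j(r))\big)\big\|_\caH^2dr\le C16^{-j}.
\end{equation}

Given $\scrF_{t-\eps_{j+1}}$, the variables $X^j$ and $X^{j+1}$ are jointly Gaussian. Let $m,m'$ be their conditional means and $v,v'$ their conditional standard deviations. Then
\[
\E\big(|m-m'|^2+|v-v'|^2\big)\le\|X^j-X^{j+1}\|_2^2\le C16^{-j}.
\]
By \eqref{second}, both $v$ and $v'$ are within $C4^{-j}$ of $Q(\eps_{j+1})^{1/2}$ in $L^2$. Hence {\bf (A3)} and Chebyshev's inequality show that $\min(v,v')\ge c2^{-j}$ outside an event of probability at most $C4^{-\kappa j}$. For $2^l\le k<2^{l+1}$, Lemma \ref{lem:lp} now yields
\begin{gather*}
[\law X^{j+1}]_k\le C_N\big(2^{(j-l)N}+4^{-\kappa j}\big),\qquad[\law X-\law X^l]_k\le C2^{-l},\\
[\law X^{j+1}-\law X^j]_k\le C\big(2^l4^{-j}2^{3(j-l)}+4^{-\kappa j}\big).
\end{gather*}
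Choose $\theta<1$ with $2\kappa\theta\ge s$. Use the first bound with $j=\lfloor\theta l\rfloor$ and $N$ large, and sum the last one over $\lfloor\theta l\rfloor<j<l$. We obtain $[\law X]_k\le C(2^{-l}+4^{-\kappa\theta l})\le Ck^{-s}$.
\end{proof}

\section{Statement and proof of the main result}\label{sec:wave}
In this section and the next, $d\ge1$ and
\begin{equation}\label{wave}
\caF\Lambda(r)(\xi)=\frac{\sin(r|\xi|)}{|\xi|},\qquad\mu(d\xi)=|\xi|^{\beta-d}d\xi,\qquad0<\beta<2,\quad\beta\le d .
\end{equation}
The case $\beta=d=1$ is space-time white noise. Set $\alpha=1-\beta/2$, so that $s_*=1+1/\alpha$.

\begin{theorem}\label{thm:wave}
Assume \eqref{wave} and {\bf (A2)}, and fix $(t,x)\in(0,T]\times\Rd$.

{\rm(i)} If $\inf|\sigma|\ge\sigma_0>0$, then $u(t,x)$ has a density, which belongs to $B^s_{1,\infty}$ for every
\[
0<s<s_*=\frac{4-\beta}{2-\beta}.
\]
Its norm is bounded in terms of $d,\beta,t,s,\sigma_0$ and an upper bound for $L+|\sigma(0)|+|b(0)|$.

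{\rm(ii)} If $s>s_*$, the $B^s_{1,\infty}$-norm of the density is not bounded over the equations with $b=0$, $\sigma\in\caC^\infty$, $\frac12\le\sigma\le\frac32$ and $|\sigma'|\le1$.
\end{theorem}

By the Besov embedding, the density in (i) is H\"older of every order below $2/(2-\beta)$, and this number exceeds $1$.

\begin{theorem}\label{thm:dichotomy}
Assume \eqref{wave} and {\bf (A2)}. Let $z''=b(z)$, $z(0)=z'(0)=0$. If $\sigma(z(\cdot))$ vanishes on $[0,t]$, then $u(t,x)=z(t)$ almost surely. Otherwise the law of $u(t,x)$ is absolutely continuous on $\R$.
\end{theorem}

We begin with two elementary estimates. By rearrangement and scaling, in any dimension $e\ge\beta$,
\begin{equation}\label{scal}
\sup_{\eta\in\R^e}\int_{\R^e}\min\big(\ell,|\xi+\eta|^{-1}\big)^2|\xi|^{\beta-e}d\xi=C\ell^{2\alpha}.
\end{equation}
Hence $N_1(\Lambda_r)\le Cr^\alpha$, while $N_2(\Lambda_r)=r$ and $g(\eps)=C\eps^{1+2\alpha}$. The kernel of a space-time increment of size $\ell$ has Fourier transform bounded by $C\min(\ell,|\xi|^{-1})$. So \eqref{iso} gives
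\begin{equation}\label{incr}
\|u(s,y)-u(s',y')\|_2\le C\big(|s-s'|+|y-y'|\big)^\alpha .
\end{equation}

The first lemma deals with the vertex of the cone. For small $\eps>0$ put
\[
\bar u=u(t-\eps,0),\qquad I_\eps=\int_{t-\eps}^t\int_\Rd\Lambda_{t-s}(y)M(ds,dy),\qquad Y=X_{t-\eps}+\sigma(\bar u)I_\eps+b(\bar u)\frac{\eps^2}2 .
\]

\begin{lemma}\label{lem:tip}
$[\law X-\law Y]_k\le C\big(k^2\eps^{1+3\alpha}+k\eps^{2+\alpha}\big)$.
\end{lemma}
\begin{proof}
Let $K$ be supported in $\{|y|\le r\}$. Bernstein's inequality, applied to the $L^2(\mu)$-valued function $\eta\mapsto\caF K(\cdot-\eta)$, gives
\[
\|\caF K(\cdot-\eta)-\caF K\|_{L^2(\mu)}\le CN_1(K)\min(1,r|\eta|).
\]
Moreover, $\min(1,r^2|\eta|^2)$ is at most a constant times the average of $1-\cos(\eta\cdot y)$ over $|y|\le r$. The spectral representation of a homogeneous field $Z$ therefore yields
\begin{equation}\label{freeze}
\E\|K(Z(s)-Z(s,0))\|_\caH^2\le CN_1(K)^2\sup_{|y|\le r}\|Z(s,y)-Z(s,0)\|_2^2 .
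\end{equation}
The same holds for $\langle K,Z(s)-Z(s,0)\rangle$, with $N_2$ in place of $N_1$.

Put $\bar q_s=\sigma(\bar u)^2\|\Lambda_{t-s}\|_\caH^2$ and $B_s=\langle\Lambda_{t-s},b(u(s))-b(\bar u)\rangle$. By \eqref{freeze}, \eqref{incr} and the Cauchy--Schwarz inequality,
\[
\E|q_s-\bar q_s|\le C\eps^{3\alpha},\qquad\E|B_s|\le C\eps^{1+\alpha},\qquad t-\eps\le s\le t .
\]
Let $\phi$ be as in Lemma \ref{lem:lp}. Let $\Phi(s,x)$ be the integral of $\phi$ against the Gaussian law with mean $x+b(\bar u)(t-s)^2/2$ and variance $\sigma(\bar u)^2g(t-s)$. It\^o's formula for $\Phi(s,X_s)$ gives
\begin{equation}\label{ito}
\E\phi(X)-\E\phi(Y)=\int_{t-\eps}^t\E\Big[\tfrac12\Phi_{xx}(s,X_s)(q_s-\bar q_s)+\Phi_x(s,X_s)B_s\Big]ds .
\end{equation}
Since $|\Phi_x|\le k$ and $|\Phi_{xx}|\le k^2$, Lemma \ref{lem:lp}(a) concludes the proof.
\end{proof}

To study $Y$ we regularize the equation in a way that preserves the light cone. Let $\varsigma$ be a smooth even probability density supported in the unit ball. Set
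\[
\Lambda^n(r)=\Lambda(r-1/n)*n^d\varsigma(n\cdot)\quad\text{for }r>1/n,\qquad\Lambda^n(r)=0\quad\text{otherwise}.
\]
This is a bounded function supported in $\{|y|\le r\}$, and
\begin{equation}\label{approx}
|\caF\Lambda^n(r)(\xi)-\caF\Lambda(r)(\xi)|\le C\min(1/n,|\xi|^{-1}).
\end{equation}
Replace $\Lambda$ by $\Lambda^n$ in \eqref{spde}, and $\sigma,b$ by their mollifications at scale $1/n$. Because of the delay, the Picard iteration ends after finitely many steps. The solution is therefore homogeneous and belongs pointwise to the Malliavin space $\mathbb D^\infty$. By \eqref{iso}, \eqref{scal}, \eqref{approx} and Gronwall's lemma, it converges to $u$ in $L^2$, uniformly in $(s,y)$. The corresponding $X_s$ and $Y$ converge too, where $I_\eps$ is left unchanged.

\emph{Until the end of the proof of Proposition \ref{prop:main}, the symbols $u,\sigma,b,X_s,Y$ refer to the regularized equation.} Constants do not depend on $n$, and $o(1)$ tends to zero as $n\to\infty$ with everything else fixed.

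We take $p=2$ if $d\ge3$, and allow any $p\ge2$ if $d\le2$. In the latter case $\Lambda^n\ge0$. For kernels with $|K|=K_0$, Burkholder's and Minkowski's inequalities then give the $L^p$ bounds corresponding to \eqref{iso}, with constants $N_i(K_0)$. In particular $\|u(s,y)\|_p\le C$.

For $\varphi\in\caC_0^\infty((0,t)\times\Rd)$ define $h_\varphi\in\caH_T$ by $\caF h_\varphi(s)=(2\pi)^{-d}|\xi|^{d-\beta}\caF\varphi(s)$. Then $\langle f,h_\varphi\rangle_{\caH_T}=\iint f\varphi$. Let $D_\varphi$ be the Malliavin derivative in the direction $h_\varphi$. The field $v=D_\varphi u$ solves
\begin{equation}\label{lin}
v(s,y)=\int_0^s\!\!\int_\Rd\Lambda^n(s-r,y-z)\big[\sigma(u)\varphi\,dz\,dr+\sigma'(u)v\,M(dr,dz)+b'(u)v\,dz\,dr\big],
\end{equation}
with the integrands evaluated at $(r,z)$. Likewise,
\begin{equation}\label{DX}
D_\varphi X_s=\int_0^s\!\!\int_\Rd\Lambda^n(t-r,z)\sigma(u)\varphi\,dz\,dr+R_{[0,s]}(\varphi),
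\end{equation}
where, for a time interval $I$,
\[
R_I(\varphi)=\int_I\int_\Rd\Lambda^n(t-r,z)\,v\,\big[\sigma'(u)M(dr,dz)+b'(u)\,dz\,dr\big].
\]
For a unit vector $\theta$ and $0<\rho\le1$, put
\[
E(s,y)=e^{(t-s-\theta\cdot y)/\rho},\qquad\|\varphi\|_{\theta,\rho}=\int_0^t\|\caF(E\varphi)(s)\|_{L^1}ds .
\]
Note that $E\ge1$ on the cone $\{|y|\le t-s\}$. Finally, set
\[
\omega=\omega_I=\rho^{(1+\alpha)/2}\quad\text{if }d\ge3,\qquad\omega=\rho^\alpha,\quad\omega_I=|I|^{1/2}\rho^\alpha\quad\text{if }d\le2 .
\]

\begin{lemma}\label{lem:linear}
For all small $\rho$, and all $\theta$ and $\varphi$,
\[
E(s,y)\|D_\varphi u(s,y)\|_p\le C\rho\|\varphi\|_{\theta,\rho},\qquad\|R_I(\varphi)\|_p\le CL\,\omega_I\,\rho\|\varphi\|_{\theta,\rho}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the weighted kernel.} Let $\lambda=1/\rho$, and write $\xi=\xi_1\theta+\xi'$ with $\xi'\perp\theta$. The Fourier transform of $\Lambda(r,y)e^{-\lambda(r+\theta\cdot y)}$ is
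\[
m_r(\xi)=e^{-\lambda r}\frac{\sin(r\zeta)}{\zeta},\qquad\zeta^2=|\xi|^2-\lambda^2-2i\lambda\xi_1 .
\]
Write $\zeta=\zeta_1+i\zeta_2$ and $w^2=\lambda^2+\zeta_1^2$. Taking real and imaginary parts gives
\[
|\xi|^2=w^2-\zeta_2^2,\qquad(\lambda^2-\zeta_2^2)w^2=\lambda^2|\xi'|^2 .
\]
Thus $w\ge\max(\lambda,|\xi|)$ and $\lambda-|\zeta_2|\ge\lambda|\xi'|^2/(2w^2)$. Also
\[
|m_r(\xi)|\le e^{-r(\lambda-|\zeta_2|)}\min(r,|\zeta|^{-1}).
\]
If $|\zeta|\ge\lambda/2$, then $|\zeta|\ge cw$. If $|\zeta|<\lambda/2$, then $w\le2\lambda$ and $|m_r|\le re^{-r\lambda/2}\le C\lambda^{-1}e^{-r\lambda/4}$. In both cases $|m_r(\xi)|\le Cw^{-1}\exp(-r\lambda|\xi'|^2/4w^2)$, and so
\[
|m_r(\xi)|\le C\min\big(\rho,\ |\xi|^{-1},\ (\rho/r)^{1/2}|\xi'|^{-1}\big).
\]

By \eqref{scal}, the first two bounds give $\sup_\eta\int|m_r(\xi+\eta)|^2\mu(d\xi)\le C\rho^{2\alpha}$. If $d\ge3$, then $\int|\xi|^{\beta-d}d\xi_1=C|\xi'|^{\beta-(d-1)}$. The first and third bounds, with \eqref{scal} in dimension $d-1$, then give the estimate $C(\rho/r)(\rho r)^\alpha=C\rho^{1+\alpha}r^{\alpha-1}$.

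Now let $K(r,y)=\Lambda^n(r,y)e^{-\lambda(r+\theta\cdot y)}$. It is the convolution of the kernel just studied, at time $r-1/n$, with a nonnegative function of mass at most $1$. Hence
\begin{equation}\label{Kbound}
N_2(K(r))\le C\rho,\qquad\Big(\int_IN_1(K(r))^2dr\Big)^{1/2}+\int_IN_2(K(r))\,dr\le C\omega_I .
\end{equation}

\emph{Step 2: the weighted equation.} We have $E(s,y)\Lambda^n(s-r,y-z)=K(s-r,y-z)E(r,z)$. So $Ev$ solves \eqref{lin} with $K$ and $E\varphi$ in place of $\Lambda^n$ and $\varphi$. Write $E\varphi(r,z)=\int a(r,\xi)e^{i\xi\cdot z}d\xi$. By linearity, $Ev=\int e^{i\xi\cdot y}v^\xi(s,y)\,d\xi$, where $v^\xi$ solves \eqref{lin} with kernel $K(r,y)e^{-i\xi\cdot y}$ and with $a(r,\xi)$ in place of $\varphi(r,z)$.

All the coefficients of this last equation are homogeneous, so $v^\xi$ is homogeneous. Modulation of the kernel does not change $N_1$ or $N_2$. By \eqref{iso} and \eqref{Kbound}, the finite number $S=\sup_{s\le t}\|v^\xi(s,0)\|_p$ satisfies
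\[
S\le C\rho\int_0^t|a(r,\xi)|\,dr+CL\omega S .
\]
For small $\rho$ the last term is absorbed. As $E(t,0)=1$, the contribution of $v^\xi$ to $R_I(\varphi)$ has norm at most $CL\omega_IS$ for the same reason. Integration in $\xi$ proves both claims.
\end{proof}

The next lemma constructs the directions in which the noise is shifted.

\begin{lemma}\label{lem:direction}
Let $\chi\in\caC_0^\infty(0,t)$ and $\Psi\in\caC^\infty(S^{d-1})$ be nonnegative and nonzero. For small $\rho$ there is $\varphi$ with $\|h_\varphi\|_{\caH_T}=1$, supported in
\[
\big\{s\in\supp\chi,\quad y/|y|\in\supp\Psi,\quad\big||y|-(t-s)\big|\le c_0\rho\big\},
\]
such that $\pi=\Lambda(t-s,y)\varphi(s,y)$ is a nonnegative measure of mass $|\pi|\asymp\rho^\alpha$. Moreover, with $A=\int\sigma(u)\,d\pi$ and $s\ge\max\supp\chi$,
\begin{equation}\label{dir}
\|R_I(\varphi)\|_p\le CL\rho^\alpha\omega_I,\qquad\|D_\varphi X_s-A\|_p+\|D_\varphi A\|_p\le CL\rho^\alpha\omega+o(1).
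\end{equation}
The constants, including $c_0$, depend on $\chi$ and $\Psi$.
\end{lemma}
\begin{proof}
Let $a=(t-s)^2-|y|^2$, and let $\chi_+^z(a)=a_+^z/\Gamma(z+1)$, continued analytically in $z$. We use the following facts from \cite[Sections 3.2 and 6.2]{Ho}:
\[
\Lambda(t-s,y)=c_d\,\chi_+^{(1-d)/2}(a)\ \text{ with }c_d>0,\qquad a\chi_+^z=(z+1)\chi_+^{z+1},\qquad\chi_+^{-1}=\delta_0 .
\]
Let $j=\max(0,\lfloor d/2\rfloor-1)$. Choose $0\le P\in\caC_0^\infty(-1,1)$ with $P(0)>0$, and define
\[
\varphi^0(s,y)=\chi(s)\,\Psi(y/|y|)\,(-a/\rho)^jP(a/\rho).
\]
The numbers $i+(1-d)/2$, $1\le i\le j$, are negative, and $j+(1-d)/2\in\{0,-\frac12,-1\}$. Hence
\[
\Lambda\varphi^0=c\rho^{-j}\chi(s)\Psi(y/|y|)P(a/\rho)\,\chi_+^{j+(1-d)/2}(a)
\]
is a nonnegative measure, of mass $\asymp\rho^{(3-d)/2}$.

For each integer $l\ge0$ we have $\iint|\xi|^{2l}|\caF\varphi^0|^2\asymp\|\nabla_y^l\varphi^0\|_{L^2}^2\asymp\rho^{1-2l}$. The left-hand side is log-convex in $l$, so the same holds for real $l\ge0$. Taking $l=(d-\beta)/2$ gives $\|h_{\varphi^0}\|\asymp\rho^{(3-d)/2-\alpha}$. We set $\varphi=\varphi^0/\|h_{\varphi^0}\|$, and then $|\pi|\asymp\rho^\alpha$.

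Let $\Theta$ be a maximal $\sqrt\rho$-separated subset of $S^{d-1}$, so that $\#\Theta\le C\rho^{(1-d)/2}$. A smooth angular partition of unity at scale $\sqrt\rho$ gives $\varphi^0=\sum_{\theta\in\Theta}\varphi^0_\theta$. In the coordinates $y=(t-s+\rho y_1)\theta+\sqrt\rho\,y'$, $y'\perp\theta$, we have
\[
E=e^{-y_1},\qquad a/\rho=-2(t-s)y_1-\rho y_1^2-|y'|^2 .
\]
So $E\varphi_\theta^0(s,\cdot)$ is supported in a fixed ball, and each of its derivatives is bounded uniformly in $\rho,\theta,s$. The $L^1$-norm of a Fourier transform is invariant under affine changes of variable. Thus $\|\varphi^0_\theta\|_{\theta,\rho}\le C$.

Summing the second bound of Lemma \ref{lem:linear} over $\Theta$ gives the estimate for $R_I(\varphi)$. On $\supp\pi$ we have $t-s-\theta\cdot y\ge c|\theta-y/|y||^2$. So there the first bound of Lemma \ref{lem:linear} gives
\[
\|D_\varphi u(s,y)\|_p\le\frac{C\rho}{\|h_{\varphi^0}\|}\sum_{\theta\in\Theta}e^{-c|\theta-y/|y||^2/\rho}\le C\rho^{\alpha+(d-1)/2}\le C\omega .
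\]
Therefore $\|D_\varphi A\|_p\le CL|\pi|\omega$.

Finally, $N_2\big((\Lambda^n-\Lambda)(t-r)\varphi(r)\big)\le Cn^{-1}\|\caF\varphi(r)\|_{L^1}$ by \eqref{approx}. By \eqref{iso}, the first term in \eqref{DX} thus differs from $A$ by $o(1)$ in $L^2$. For $d\le2$ both are bounded in $L^{2p}$ uniformly in $n$, so the difference is also $o(1)$ in $L^p$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $f,A$ belong to the Sobolev space $W^{1,2}$ of the standard Gaussian measure on $\R$, with $A\ge a>0$. The image $\nu$ of this measure under $f$ satisfies
\[
[\nu]_k\le C_N\big(k\|f'-A\|_2+k\|A'\|_2+(ka)^{-N}\big).
\]
\end{lemma}
\begin{proof}
Two applications of the Gaussian Poincar\'e inequality show that $f$ is within $\|f'-A\|_2+\|A'\|_2$ of $x\mapsto\E f+x\E A$ in $L^2$. Now apply Lemma \ref{lem:lp}.
\end{proof}

\begin{proposition}\label{prop:main}
Assume $\inf|\sigma|\ge\sigma_0>0$. There are $C_0=C_0(\beta)$ and $C_1=C_1(d,\beta,t)$ with the following property. Let $0<\tau<1/2$, $N\ge1$, $\rho=k^{-(1-\tau)/\alpha}$ and $\eps=C_1\rho$. Then, for large $k$ and for the original equation,
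\[
[\law Y]_k\le C\big(L^2k^{-s_*+C_0\tau}+k^{-N}\big).
\]
The constant $C$ and the threshold for $k$ depend only on $d,\beta,t,\tau,N,\sigma_0$ and an upper bound for $L+|\sigma(0)|+|b(0)|$.
\end{proposition}
\begin{proof}
Changing the sign of the noise if necessary, we assume $\sigma\ge\sigma_0$. By Lemma \ref{lem:lp}(a) it suffices to treat the regularized equation, up to an error $o(1)$. Note that
\[
k\rho^\alpha=k^\tau,\qquad\rho^{1+\alpha}=k^{-s_*+s_*\tau}.
\]
Put $\Xi=Lk^\tau\omega+k^{-N}+o(1)$.

\emph{Step 1: an additive decomposition.} Let $m=\lceil s_*\rceil$ if $d=2$, and $m=2$ otherwise. Choose $\chi_1,\dots,\chi_m$ with disjoint supports in $(0,t/2)$, and $\Psi_1,\dots,\Psi_m$ with disjoint supports. Lemma \ref{lem:direction} provides $\varphi_i$, $\pi_i$ and $A_i$. Write $h_i=h_{\varphi_i}$ and $D_i=D_{\varphi_i}$. The $h_i$ have disjoint time supports, so the $W_i=W(h_i)$ are independent standard Gaussian variables. Let $\scrG$ be generated by the $W(h)$ with $h\perp h_1,\dots,h_m$. Conditionally on $\scrG$, the operator $D_i$ is differentiation with respect to $W_i$.

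Let $J_i$ be the set of $(s,y)$ such that $|y-z|\le s-r$ for some $(r,z)\in\supp\varphi_i$. Iterating \eqref{lin} shows that $D_iu=0$ outside $J_i$. Since $D_i$ and $D_j$ commute, $D_iD_ju=0$ outside $J_i\cap J_j$. Let $\caC_\ell=\{|y|\le t-s,\ s\le t-\ell\}$. Differentiating \eqref{DX} produces integrals over $\caC_\ell$, each containing one of $D_iuD_ju$, $D_iD_ju$, $\varphi_iD_ju$ and $\varphi_jD_iu$. Therefore
\begin{equation}\label{causal}
J_i\cap J_j\cap\caC_\ell=\emptyset\quad\Longrightarrow\quad D_iD_jX_{t-\ell}=0 .
\end{equation}

If $(s,y)\in J_i$, then $\theta=z/|z|\in\supp\Psi_i$ satisfies
\begin{equation}\label{future}
\theta\cdot y\ge|z|-(s-r)\ge t-s-c_0\rho .
\end{equation}
On $\caC_\eps$ this implies $|\theta-y/(t-s)|^2\le2c_0/C_1$. Fix $C_1>c_0$ so large that the sets $J_i\cap\caC_\eps$ are pairwise disjoint. They do not contain $(t-\eps,0)$. Then $\bar u$ and $I_\eps$ are $\scrG$-measurable, and $D_jA_i=0$ and $D_iD_jY=0$ for $i\ne j$. Expanding in Hermite polynomials of $W_1,\dots,W_m$, we get
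\[
Y=Y_0+V_1+\dots+V_m,\qquad Y_0=\E[Y|\scrG].
\]
Here, given $\scrG$, the variable $V_i$ is a centred function of $W_i$ alone, and $D_iV_i=D_iX_{t-\eps}$. If $\nu_i$ denotes the conditional law of $V_i$, then
\begin{equation}\label{conv}
\law Y=\E\big[\delta_{Y_0}*\nu_1*\dots*\nu_m\big].
\end{equation}
We have $A_i\ge c\rho^\alpha$. Lemma \ref{lem:one}, applied conditionally, together with \eqref{dir} and Jensen's inequality, gives $\|[\nu_i]_k\|_p\le C\Xi$.

\emph{Step 2: the case $d\ge2$.} By \eqref{conv}, \eqref{alg} and H\"older's inequality with $p=m$, we obtain $[\law Y]_k\le C\Xi^m$. The choice of $m$ ensures that $\omega^m\le\rho^{1+\alpha}$, and the claim follows.

\emph{Step 3: the case $d=1$.} Now $\alpha\ge1/2$ and $\omega=\rho^\alpha$. Only two sectors are available, say $\supp\Psi_1=\{1\}$ and $\supp\Psi_2=\{-1\}$, and we need a third factor. Let $\ell_j=2^{J-j}\eps$ for $0\le j\le J$, where $J$ is maximal subject to $\ell_0\le\min(1,t/2)$.

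Step 1 applies to $X_{t-\ell_j}$. It gives summands $V_i^j$ with conditional laws $\nu_i^j$, and $\nu_i^J=\nu_i$. Put $\eta_i^0=\nu_i^0$ and $\eta_i^j=\nu_i^j-\nu_i^{j-1}$ for $j\ge1$. We have $D_i(V_i^j-V_i^{j-1})=R_{[t-\ell_{j-1},t-\ell_j]}(\varphi_i)$. So Poincar\'e's inequality, Lemma \ref{lem:lp}(a) and \eqref{dir} give
\[
\big\|[\eta_i^j]_k\big\|_p\le C\,\Xi\,\ell_j^{1/2}.
\]
For $j=0$ this follows from Step 1, since $\ell_0\asymp1$. By \eqref{conv}, $\law Y$ is the sum of the $O(\log^2k)$ measures
\[
T_{ij}=\E\big[\delta_{Y_0}*\eta_1^i*\eta_2^j\big].
\]
If $\ell_i\ell_j\le\rho$, then $[T_{ij}]_k\le C\Xi^2\rho^{1/2}$.

Suppose that $\ell_i\ell_j>\rho$ and, by symmetry, that $\ell:=\ell_j\ge\ell_i$. Then $\ell>\sqrt\rho\ge2\eps$. Set $\rho'=\rho\,\ell^{-1/(2\alpha)}$, so that $\rho'\le\rho/\ell\le\min(\ell_i,\sqrt\rho)$. With a fixed nonzero $0\le\chi_0\in\caC_0^\infty(\frac12,1)$, let
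\[
\varphi_3(s,y)=c_3\,\chi_0\Big(\frac{t-s}\ell\Big)P\Big(\frac{t-s+y}{\rho'}\Big),
\]
where $c_3\asymp(\ell\rho'^\beta)^{-1/2}$ is chosen so that $h_3=h_{\varphi_3}$ has norm $1$. This direction is orthogonal to $h_1$ and $h_2$. The measure $\pi_3=\Lambda\varphi_3$ is nonnegative, and
\[
|\pi_3|\asymp\rho'\|\varphi_3\|_{-1,\rho'}\asymp\ell^{1/2}\rho'^\alpha=\rho^\alpha .
\]
Apply Lemma \ref{lem:linear} with $\theta=-1$, width $\rho'$ and $I=[t-\ell,t-\eps]$. It gives $\|D_3u\|_p\le C\rho^\alpha$ on the cone, and $\|R_I(\varphi_3)\|_p\le CL\rho^{2\alpha}$. Also $D_3u=0$ before time $t-\ell$, and
\[
D_3(Y-X_{t-\eps})=\big(\sigma'(\bar u)I_\eps+b'(\bar u)\eps^2/2\big)D_3\bar u
\]
has $L^p$-norm at most $CL\rho^{2\alpha}$. With $A_3=\int\sigma(u)\,d\pi_3$ we conclude, as in Lemma \ref{lem:direction}, that
\[
\|D_3Y-A_3\|_p+\|D_3A_3\|_p\le CL\rho^{2\alpha}+o(1).
\]
Conditional expectation given $\scrG$ commutes with $D_3$. Hence Lemma \ref{lem:one} applies to $Y_0$ and $\E[A_3|\scrG]$, as functions of $W(h_3)$. The law $\nu_3$ of $Y_0$, given the noise orthogonal to $h_1,h_2,h_3$, therefore satisfies $\|[\nu_3]_k\|_p\le C\Xi$.

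The measure $\eta_2^j$ does not depend on $W(h_3)$, because $\varphi_3$ vanishes before time $t-\ell_j$. Neither does $\eta_1^i$. Indeed, the future $J_3$ of $\supp\varphi_3$ lies in $\{y\le\rho'-(t-s)\}$, and $\rho'+c_0\rho<2\ell_i$. So \eqref{future} and \eqref{causal} give $D_3D_1X_{t-\ell'}=0$ for $\ell'\ge\ell_i$. It follows that $T_{ij}=\E[\nu_3*\eta_1^i*\eta_2^j]$, and $[T_{ij}]_k\le C\Xi^3$.

Since $\alpha\ge1/2$, both $\omega^2\rho^{1/2}$ and $\omega^3$ are at most $\rho^{1+\alpha}$. Summing over $i,j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}(i)]
With $\eps$ as in Proposition \ref{prop:main}, the bound in Lemma \ref{lem:tip} is at most $Ck^{2\tau}\rho^{1+\alpha}$. Enlarging $C_0$, we get $[\law X]_k\le Ck^{-s_*+C_0\tau}$ for large $k$. As $\tau>0$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
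The first assertion follows from uniqueness. For the second, let $s_0=\inf\{s:\sigma(z(s))\ne0\}<t$ and $0<a<t-s_0$. Let $s_1$ maximize $|\sigma(z(\cdot))|$ on $[0,s_0+a]$, and put $\sigma_1=\sigma(z(s_1))\ne0$. By \eqref{iso} and Gronwall's lemma,
\[
\|u(s_1,y)-z(s_1)\|_2^2\le C\int_0^{s_1}\sigma(z(r))^2dr\le Ca\sigma_1^2 .
\]
Lemma \ref{lem:direction} does not use ellipticity. Apply it with $\Psi=1$, with $\chi$ supported close enough to $s_1$, and then with $\rho$ small enough. By \eqref{incr} and \eqref{dir}, the regularized variables $X^{(n)}$ satisfy
\[
\limsup_{n\to\infty}\big\||\pi|^{-1}D_\varphi X^{(n)}-\sigma_1\big\|_2\le C\sqrt a\,|\sigma_1|,
\]
where $C$ does not depend on $a$. By weak compactness, $X$ is in the domain of the closed operator $D_\varphi$ and satisfies the same bound. Thus $\P\{D_\varphi X=0\}\le Ca$.

We conclude by the argument of Bouleau and Hirsch \cite{BH}. Given the noise orthogonal to $h_\varphi$, the variable $X$ is an absolutely continuous function of $W(h_\varphi)$. Its derivative $D_\varphi X$ vanishes almost everywhere on the preimage of any Lebesgue null set $B$. Hence $\P\{X\in B\}\le Ca$, and we let $a\to0$.
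\end{proof}

\section{Optimality of the exponent}\label{sec:optimal}
This section proves Theorem \ref{thm:wave}(ii). For a function $F$ on $\Rd$, let $\|F\|_{(r)}$ be the infimum of the total variations of the measures whose Fourier transform equals $F$ on $\{|y|\le2r\}$. This is a Banach algebra norm. Since $\Lambda_r$ is supported in $\{|y|\le r\}$,
\begin{equation}\label{pair}
|\langle\Lambda_r,\Lambda_rF\rangle_\caH|\le Cr^{2\alpha}\|F\|_{(r)},\qquad r^{-1}|\langle\Lambda_r,F\rangle|+|\langle\partial_r\Lambda_r,F\rangle|\le2\|F\|_{(r)}.
\end{equation}
Multiplication by a cutoff at scale $r$ shows that $\|1-\cos(\xi\cdot y)\|_{(r)}\le C\min(1,r^2|\xi|^2)$. Define
\[
\gamma(r,y)=\int\frac{1-\cos(r|\xi|)\cos(\xi\cdot y)}{|\xi|^2}\mu(d\xi),\qquad H=e^{-t\gamma/2}.
\]
The function $\gamma$ is homogeneous of degree $2\alpha$ and positive away from the origin, and $\|\gamma(r,\cdot)\|_{(r)}\le Cr^{2\alpha}$. By the L\'evy--Khintchine formula, $H$ is the characteristic function of a random vector $(\eta_0,\eta)\in\R\times\Rd$, whose law is invariant under $\eta_0\mapsto-\eta_0$.

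\begin{lemma}\label{lem:positive}
As $R\to\infty$, the integral $\mathcal J(R)=\int_0^R\langle\Lambda_r,\Lambda_rH(r,\cdot)\rangle_\caH\,dr$ converges to a strictly positive limit.
\end{lemma}
\begin{proof}
Suppose first that $\mu$ is restricted to a ball. Then $\partial_r\gamma=\int\caF\Lambda_r(\xi)\cos(\xi\cdot y)\mu(d\xi)$, and the integrand equals $\langle\Lambda_r,H\partial_r\gamma\rangle=-\frac2t\langle\Lambda_r,\partial_rH\rangle$. Integration by parts gives
\[
\frac t2\mathcal J(R)=\int_0^R\langle\partial_r\Lambda_r,H(r,\cdot)\rangle\,dr-\langle\Lambda_R,H(R,\cdot)\rangle .
\]
The identity persists as the ball increases to $\Rd$, by \eqref{pair}. Indeed, the truncated $\gamma$ converges in every norm $\|\cdot\|_{(r)}$, uniformly in $r$, and the tail of $\int|\caF\Lambda_r(\xi)\caF\Lambda_r(\xi-\eta)|\mu(d\xi)$ tends to zero uniformly in $\eta$.

By Wiener's lemma, the spectrum of an element of our algebra is its range on the ball. Scaling and the spectral radius formula therefore give
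\[
\|H(r,\cdot)\|_{(r)}=\big\|e^{-tr^{2\alpha}\gamma(1,\cdot)/2}\big\|_{(1)}\le Ce^{-cr^{2\alpha}}.
\]
So the boundary term vanishes in the limit, and the integral converges absolutely. With $\Upsilon=|\eta|-\eta_0$ we have $\langle\partial_r\Lambda_r,H(r,\cdot)\rangle=\E\cos(r\Upsilon)$. Consequently
\[
\frac t2\mathcal J(\infty)=\lim_{a\downarrow0}\int_0^\infty e^{-ar}\E\cos(r\Upsilon)\,dr=\lim_{a\downarrow0}\E\frac a{a^2+\Upsilon^2}.
\]
Since $H$ is positive and integrable, $(\eta_0,\eta)$ has a continuous density that is positive near the origin. Hence $\P\{|\Upsilon|\le a\}\ge ca$ for small $a$, and the limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}(ii)]
Fix $0<a<\min(s-s_*,\beta/4)$. For large $k$ and $\vartheta\in[0,2\pi]$, take $b=0$ and
\[
\sigma(x)=1+\frac\delta kf(x),\qquad f(x)=\cos(kx+\vartheta),\qquad\delta=k^{-a}.
\]
Thus $L=\delta$. Let $\rho,\eps$ be as in Proposition \ref{prop:main}. Choose $\tau$ so small that, as $k\to\infty$,
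\begin{equation}\label{small}
k\,g(\eps)^{1/2}+k^2\eps^{1+\alpha}=O(\delta),\qquad\delta k^{-s_*+C_0\tau}+\delta k\eps^{1+2\alpha}=o(k^{-s_*}).
\end{equation}
This is possible because the two terms in the first sum are of order $k^\tau\rho^{1/2}$ and $k^{2\tau}\rho^{\beta/2}$, while $k\eps^{1+2\alpha}\asymp k^{-s_*+(s_*+1)\tau}$. All estimates below are uniform in $\vartheta$. Proposition \ref{prop:main} and \eqref{alg} give $\E e^{ikY}=o(\delta k^{-s_*})$.

Let $w$ be the Gaussian solution corresponding to $\sigma=1$. By \eqref{iso}, $\|u-w\|_2\le C\delta/k$. We use \eqref{ito} with $\phi(x)=e^{ikx}$, for which $\Phi_{xx}=-k^2\Phi$ and $|\Phi|\le1$. For $0\le r\le\eps$, \eqref{small} gives
\[
\big\|\Phi(t-r,X_{t-r})-e^{ikw(t,0)}\big\|_2\le C\delta .
\]
Expanding the squares,
\[
q_{t-r}-\bar q_{t-r}=\frac{2\delta}k\big\langle\Lambda_r,\Lambda_r\big(f(u(t-r))-f(\bar u)\big)\big\rangle_\caH+e_r,\qquad\E|e_r|\le C\frac{\delta^2}{k^2}\eps^{2\alpha}.
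\]
By \eqref{iso}, the inner product has $L^2$-norm at most $C\eps^{2\alpha}$, and it changes by at most $C\delta\eps^{2\alpha}$ in $L^2$ when $u$ is replaced by $w$. These replacements cost $O(k\delta^2\eps^{1+2\alpha})=o(\delta k^{-s_*})$ in \eqref{ito}. The average of $e^{i\vartheta}f(x)$ over $\vartheta$ is $e^{-ikx}/2$. Hence
\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}e^{i\vartheta}\,\E e^{ikX}d\vartheta=-\frac{k\delta}2\int_0^\eps\big\langle\Lambda_r,\Lambda_r\big(F(r,\cdot)-F(\eps,0)\big)\big\rangle_\caH dr+o(\delta k^{-s_*}),
\end{equation}
where $F=e^{-k^2V/2}$ and $V(r,y)=\E|w(t,0)-w(t-r,y)|^2$.

A direct computation with \eqref{wave} gives
\[
V(r,y)=g(r)+(t-r)\gamma(r,y)-\int S(r,\xi)\frac{\cos(r|\xi|)-\cos(\xi\cdot y)}{|\xi|^2}\mu(d\xi),
\]
with $S(r,\xi)=\int_0^{t-r}\cos((2r'+r)|\xi|)\,dr'$. Since $|S|\le\min(t,|\xi|^{-1})\le C|\xi|^{-\beta/2}$, we obtain
\[
\|V(r,\cdot)-t\gamma(r,\cdot)\|_{(r)}\le Cr^{1+2\alpha}+C\int|\xi|^{-\beta/2}\min(r^2,|\xi|^{-2})\mu(d\xi)\le Cr^{1+\alpha}.
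\]
The function $e^{-k^2t\gamma(r,\cdot)/2}$ has norm at most $1$. So \eqref{small} yields
\[
\big\|F(r,\cdot)-e^{-k^2t\gamma(r,\cdot)/2}\big\|_{(r)}\le C\delta,\qquad F(\eps,0)\le Ce^{-ck^{2\tau}}.
\]
By \eqref{pair} and the change of scale $r\mapsto k^{-1/\alpha}r$, the right-hand side of \eqref{avg} equals
\[
-\frac\delta2k^{-s_*}\mathcal J(\eps k^{1/\alpha})+o(\delta k^{-s_*}).
\]
As $\eps k^{1/\alpha}\to\infty$, Lemma \ref{lem:positive} shows that $|\E e^{ikX}|\ge ck^{-s_*-a}$ for some $\vartheta$. By \eqref{alg}, the $B^s_{1,\infty}$-norm of the corresponding density is at least $ck^{s-s_*-a}$, which tends to infinity.
\end{proof}

\section{Examples}\label{sec:examples}
We return to Theorem \ref{thm:general} and assume $\inf|\sigma|\ge\sigma_0>0$. Together with Theorem \ref{thm:wave}, the first two remarks improve the exponent in every example of \cite{SS2}.

\begin{remark}
Consider the heat equation with $d\ge1$, or the wave equation with $d\le3$. For any $\mu$ with $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, the density exists and belongs to $B^1_{1,\infty}$.
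\end{remark}
In these cases both $\Lambda$ and the covariance are nonnegative, and $\sigma$ has constant sign. Hence $g_1=g$ and $Q(\eps)\ge\sigma_0^2g(\eps)$. For $r,|\xi|\le1$ we have $|\caF\Lambda_r(\xi)|\ge cN_2(\Lambda_r)$. Also $\mu\{|\xi|\le1\}>0$, because the covariance is nonnegative and nonzero. So $g_2\le Cg$, and the probability in {\bf (A3)} is zero for small $c$.

\begin{remark}
For the wave equation in any dimension, with $\mu$ finite, the density belongs to $B^1_{1,\infty}$. The range in \cite{SS2} is $s<2/5$.
\end{remark}
Here $g(\eps)\asymp G(\eps)\asymp\eps^3$, and \eqref{incr} holds with exponent $1$. By \eqref{freeze},
\begin{equation}\label{frozen}
\E\int_{t-\eps}^t\big\|\Lambda_{t-s}\big(\sigma(u(s))-\sigma(\bar u)\big)\big\|_\caH^2ds
\end{equation}
is at most $C\eps^5$. Chebyshev's inequality gives {\bf (A3)} with $\kappa=2/3$.

More generally, suppose that $g(\eps)\asymp G(\eps)\asymp\eps^\gamma$ and that \eqref{frozen} is $O(\eps^{\gamma\bar\gamma})$. The latter is the estimate on which \cite{SS2,SS3} rest. Then {\bf (A3)} holds with $\kappa=\bar\gamma-1$. Theorem \ref{thm:general} thus replaces the order $\bar\gamma-1$ of \cite{SS3} by $2(\bar\gamma-1)$, up to the value $1$.

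\begin{remark}
The exponent $1$ in Theorem \ref{thm:general} cannot be increased.
\end{remark}
Take the heat equation with $\mu=\delta_0$, $b=0$ and
\[
\sigma(x)^{-2}=2+\sum_{j\ge1}j^{-2}2^{-j}\cos(2^jx).
\]
This $\sigma$ is Lipschitz and bounded away from zero. The solution does not depend on $x$ and is the diffusion with generator $\frac12\sigma^2\partial^2$. This operator is self-adjoint on $L^2(\sigma^{-2}dx)$, with domain $H^2(\R)$. The densities $f_t$ belong to $B^1_{1,\infty}\subset L^2$. By symmetry, $\sigma^2f_t$ is the image of $\sigma^2f_{t/2}$ under the semigroup, so it lies in $H^2\subset\caC^{3/2}$. It is positive on some interval.

Suppose that $f_t\in B^s_{1,\infty}$ with $1<s<3/2$. Dividing by $\sigma^2f_t$ gives $\chi\sigma^{-2}\in B^s_{1,\infty}$ for a nonnegative, nonzero cutoff $\chi$ supported in that interval. But $|\caF(\chi\sigma^{-2})(2^j)|\asymp j^{-2}2^{-j}$ for large $j$, which contradicts \eqref{alg}.

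\end{document}
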